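\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textit{(\roman*)}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Haus}{\mathcal{H}^{d-1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{On the scaling limits of nonlocal perimeters\\ with sign-changing kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

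\begin{document}
\maketitle

\begin{abstract}
We consider nonlocal perimeters whose kernel is allowed to take both signs.

The first part of the paper describes these functionals through their Fourier
symbols and measures how much energy can be saved by perturbing a halfspace.

The second part deals with their rescalings. For every signed measure with
finite first moment and finite negative part, the $\Gamma$-limit on bounded
Caccioppoli sets exists and is either $-\infty$ or an anisotropic perimeter; it
agrees with the pointwise limit exactly when halfspaces are minimisers. We then
compute the $\Gamma$-limit explicitly for a class that contains all positive
kernels and the kernels whose Fourier transform has convex superlevel sets.
Every norm is the surface tension of such a limit, which is false for positive
kernels in dimension three or higher. The key tool is Rogosinski's theorem on
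subordinate functions.
\end{abstract}

\tableofcontents

\section{Introduction}

A nonlocal perimeter assigns a cost $K(y-x)$ to each pair of points that a set
separates. If $K$ is positive, every extra piece of boundary has to be paid
for, and a flat interface is the cheapest way to pass from a set to its
complement. If $K$ changes sign, some pairs are rewarded for being separated.
A corrugated or layered interface may then be cheaper than a flat one, and it
is no longer clear what remains of the energy when the range of the interaction
shrinks.

Our starting point is the theorem of Berendsen and Pagliari \cite{BP}. Let $K$
be positive, radial and strictly decreasing, with finite first moment, and let
$K_\eps=\eps^{-d}K(\cdot/\eps)$. They proved that the $K_\eps$-perimeters in a
Lipschitz domain, divided by $\eps$, $\Gamma$-converge to
\begin{equation}\label{eq:cK}
c_K\Per(\,\cdot\,,\Omega),\qquad c_K=\frac12\int_{\Rd}K(h)|h_d|\de h .
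\end{equation}
The positive case is by now well understood. Pagliari \cite{Pa} removed radial
symmetry and monotonicity by calibrating halfspaces (see also Cabr\'e
\cite{Ca}). General families of positive kernels are treated in the earlier
work of Ponce \cite{Po}, necessary and sufficient conditions on such families
were found by Gennaioli and Stefani \cite{GS}, and partitions were studied by
Alicandro, Fusco and Leone \cite{AFL}.

Kernels that change sign are listed in \cite{BP} as a subject for further
study, and there is a concrete need for them. Nonlocal perimeters are the
energies behind threshold dynamics \cite{EO}. Elsey and Esedo\=glu \cite{EE}
showed that positive kernels only produce surface tensions whose Wulff shape is
a zonoid, which is a real restriction when $d\ge3$. For a general norm $\phi$,
Bonnetier, Bretin and Chambolle \cite{BBC} use the kernel with Fourier
transform $e^{-\phi^2}$, which is not positive in general. The closest earlier
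$\Gamma$-convergence result that we know of is due to Esedo\=glu and Jacobs
\cite{EJ}. It concerns kernels whose negative part is compensated by the
positive part at smaller scales; a similar compensation appears in
\cite[Remark 2.6]{AABPT}.

We prove two results. Theorem \ref{thm:main} extends the theorem of \cite{BP},
with an explicit limit, to a class in which positivity of $K$ may be replaced
by convexity of the superlevel sets of $\hat K$. No comparison between the
positive and the negative part is required. The kernel of \cite{BBC} is covered
for every norm, crystalline ones included. Theorem \ref{thm:general} deals with
signed measures without any structural hypothesis: the $\Gamma$-limit exists on
bounded Caccioppoli sets, and the formula valid for positive kernels survives
if and only if halfspaces are minimisers. It does not always survive, not even
for radial Schwartz kernels with $0<\hat K\le\hat K(0)$
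(Proposition \ref{prop:example}).

In Section \ref{sec:over} we introduce the functionals and the cell problem.
Section \ref{sec:Gamma} contains the two theorems and their proofs.
Submodularity and calibrations are not available for signed kernels. We replace
them by a decomposition of the energy into sharp frequency cut-offs, each of
which is estimated by slicing and by a classical inequality of complex
analysis.

We now fix the notation. Sets are Borel subsets of $\Rd$, $d\ge1$, and their
convergence is that of their characteristic functions. We write $B(x,r)$ for
open balls, $\omega_{d-1}$ for the volume of the unit ball of $\R^{d-1}$
($\omega_0=1$), $H_\nu=\{x:x\cdot\nu>0\}$ for $|\nu|=1$, and
$\hat u(\xi)=\int e^{-i\xi\cdot x}u(x)\de x$. The \emph{spectrum} of $u$ is the
support of $\hat u$. A family $F_\eps$ has \emph{$\Gamma$-limit $a$ at $E$} if
$\liminf F_\eps(E_\eps)\ge a$ for every family $E_\eps\to E$ and
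$\limsup F_\eps(E_\eps)\le a$ for at least one.

If $E$ has finite perimeter (is a Caccioppoli set), $\partial^*E$ and $\hat n$
denote its reduced boundary and inner normal. For an even Borel function $f$
that is bounded on the unit sphere, we put
\[
P_f(E,A)=\int_{\partial^*E\cap A}f(\hat n)\de\Haus,\qquad P_f(E)=P_f(E,\Rd).
\]
If $A$ is open and $E$ has infinite perimeter in $A$, we set
$P_f(E,A)=+\infty$. Throughout the paper,
\begin{description}
\item[C1] $\Omega$ is a nonempty bounded open set with Lipschitz boundary.
\end{description}
The inner traces of $E\cap\Omega$ and $\Omega\setminus E$ on $\partial\Omega$
add up to $1$, and the same applies to the exterior of $\Omega$. Hence
\begin{align}
P_f(E\cap\Omega)+P_f(\Omega\setminus E)-P_f(\Omega)&=2P_f(E,\Omega),
\label{eq:in}\\
P_f(E\setminus\Omega)+P_f(E\cup\Omega)-P_f(\Omega)
&=2P_f(E,\Rd\setminus\overline\Omega),\label{eq:out}
\end{align}
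for $E$ of finite perimeter in $\Omega$ and in $\Rd$ respectively. These and
the other standard facts on $\mathrm{BV}$ functions that we use can be found in
\cite{AFP}.

\section{Nonlocal perimeters without positivity}\label{sec:over}

\subsection{The perimeter associated with a kernel or with a symbol}

\begin{dfn}
A \emph{kernel} is a difference $K=K^+-K^-$ of mutually singular, positive,
even Borel measures on $\Rd\setminus\{0\}$ such that $K^-$ is finite and
\[
M:=\int|h|\de|K|(h)<+\infty,\qquad\text{where }|K|=K^++K^-.
\]
Its \emph{symbol} is $\psi_K(\xi)=\int(1-\cos(\xi\cdot h))\de K(h)$.
\end{dfn}

If $K\in L^1(\Rd)$, then $\psi_K=\hat K(0)-\hat K$. For a Borel function $\psi$
that is bounded below and a set $E$ of finite measure, we define
\begin{equation}\label{eq:def}
\Per_\psi(E)=\frac1{(2\pi)^d}\int_{\Rd}\psi\,|\hat\chi_E|^2\de\xi,
\qquad
\sigma_\psi(p)=\frac1{2\pi}\int_\R\frac{\psi(tp)}{t^2}\de t,
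\end{equation}
the latter whenever the integral makes sense. Fourier expressions of this kind
are customary in threshold dynamics \cite{EO,EE}. When $\psi=\psi_K$ we write
$\Per_K$ and $\sigma_K$. Plancherel's theorem and the identity
$\int_\R(1-\cos at)t^{-2}\de t=\pi|a|$ give the familiar formulas
\begin{equation}\label{eq:real}
\Per_K(E)=\frac12\int\|\chi_E(\cdot+h)-\chi_E\|_{L^1}\de K(h),
\qquad \sigma_K(p)=\frac12\int|h\cdot p|\de K(h).
\end{equation}
We call $K$ \emph{stable} if $\Per_K(D)\ge0$ for every bounded set $D$.

\begin{dfn}
A \emph{quasiconvex symbol} is an even function $q\colon\Rd\to[0,+\infty)$ with
closed convex sublevel sets, such that $q(0)=0$ and $\sigma_q(e_j)<+\infty$ for
the vectors $e_1,\dots,e_d$ of the canonical basis.
\end{dfn}

\begin{lemma}\label{lem:layer}
If $q$ is a quasiconvex symbol, there are seminorms $g_s$, $s>0$, such that
\[
q=\int_0^\infty\chi_{\{g_s>1\}}\de s
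\qquad\text{and}\qquad
\sigma_q=\frac1\pi\int_0^\infty g_s\de s .
\]
\end{lemma}

\begin{proof}
The set $\{q\le s\}$ is closed, convex and symmetric. It contains a nonzero
multiple of each $e_j$, since $\sigma_q(e_j)$ is finite, so it is a
neighbourhood of $0$. Its gauge $g_s$ is therefore a seminorm, nonincreasing in
$s$, and $\{q>s\}=\{g_s>1\}$. This gives the first formula. The second follows
from Tonelli's theorem, because $\sigma_\psi=g/\pi$ when $\psi=\chi_{\{g>1\}}$.
\end{proof}

We refer to $1-\cos(\xi\cdot h)$ and to $\chi_{\{g>1\}}$, with $g$ a seminorm,
as \emph{elementary symbols}. The hypotheses we shall use are the following.
\begin{description}
\item[C2] $\psi=\psi_K+q_1+\dots+q_m$, where $K$ is a kernel, $m\ge0$, and
the $q_j$ are quasiconvex symbols.
\item[C3] In \textbf{C2} one has $\psi_K=\psi_\mu+\psi_{K_0}$, where $\mu\ge0$
is a kernel and $K_0$ is a stable kernel with $\sigma_{K_0}\equiv0$. Both may
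vanish.
\item[C4] $\sigma_\psi(p)>0$ for $p\ne0$.
\end{description}
Under \textbf{C2}--\textbf{C4}, $\sigma_\psi$ is a norm.

\begin{exs}\label{exs}
(a) Conditions \textbf{C2}--\textbf{C4} hold for every nonzero even function
$K\ge0$ with finite first moment. They also hold for every positive kernel that
is not concentrated on a hyperplane.

(b) They hold for every nonzero even $K\in L^1(\Rd)$ with finite first moment
such that $\hat K$ has convex superlevel sets, since $\hat K(0)-\hat K$ is then
a quasiconvex symbol with a positive limit at infinity. This includes radial
kernels with $\hat K$ nonincreasing in $|\xi|$, such as the sign-changing
kernel with $\hat K=e^{-|\xi|^4}$.

(c) For any norm $\phi$, they hold for $\psi=1-e^{-\phi^2}$, with
$\sigma_\psi=\phi/\sqrt\pi$, and for $\psi=\chi_{\{\phi>1\}}$, with
$\sigma_\psi=\phi/\pi$. In the latter case the inverse Fourier transform of
$1-\psi$ is not even integrable.

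(d) The term $K_0$ accommodates compensation in the spirit of \cite{EJ}. Let
$\lambda$ be a finite positive kernel, $n$ a positive integer, and $\lambda_n$
the image of $\lambda$ under $h\mapsto h/n$. By \eqref{eq:real} and the
triangle inequality, $K_0=n\lambda_n-\lambda$ is stable and
$\sigma_{K_0}\equiv0$.
\end{exs}

To localise the energy, let $\delta_E(x,y)=|\chi_E(x)-\chi_E(y)|$. One checks
directly that
\[
\delta_{E\cap\Omega}+\delta_{\Omega\setminus E}-\delta_\Omega
=2\delta_E\chi_{\Omega\times\Omega},\qquad
\delta_{E\setminus\Omega}+\delta_{E\cup\Omega}-\delta_\Omega
=2\delta_E\chi_{\Omega^c\times\Omega^c}.
\]
Accordingly, under \textbf{C2}, we set
\begin{align}
J^1_\psi(E,\Omega)&=\Per_\psi(E\cap\Omega)+\Per_\psi(\Omega\setminus E)
-\Per_\psi(\Omega),\label{eq:J1}\\
J_\psi(E,\Omega)&=\Per_\psi(E)-\tfrac12\bigl[\Per_\psi(E\setminus\Omega)
+\Per_\psi(E\cup\Omega)-\Per_\psi(\Omega)\bigr].\label{eq:J}
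\end{align}
We use \eqref{eq:J1} for all sets and \eqref{eq:J} for bounded Caccioppoli
sets. On the latter $\Per_\psi$ is finite, as the proof of
Proposition \ref{prop:point} shows. When $\psi=\psi_K$ and $K$ is a function,
these are exactly the functionals of \cite{BP}:
\[
J^1_\psi(E,\Omega)=\int_\Omega\int_\Omega K(y-x)\delta_E\de y\de x,\qquad
J_\psi(E,\Omega)=\tfrac12J^1_\psi(E,\Omega)
+\int_\Omega\int_{\Omega^c}K(y-x)\delta_E\de y\de x .
\]
The rescaling $K\mapsto K_\eps$ corresponds to $\psi_\eps(\xi)=\psi(\eps\xi)$.
We abbreviate
\[
J^1_\eps=J^1_{\psi_\eps},\qquad J_\eps=J_{\psi_\eps},\qquad
F_\eps=F^\psi_\eps=\frac1\eps\Per_{\psi_\eps}.
\]

\subsection{Perturbations of halfspaces and the cell problem}

Let $K$ be a kernel and $\psi=\psi_K$. We define a signed measure
$\Lambda_\eps$ on pairs of points by
\[
\int f\de\Lambda_\eps=\frac1{2\eps}\iint f(x,x+\eps h)\de x\de K(h),
\]
and $|\Lambda_\eps|$ by the same formula with $|K|$. Then
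$F_\eps(E)=\int\delta_E\de\Lambda_\eps$ and
$\frac1{2\eps}J^1_\eps(E,\Omega)
=\int_{\Omega\times\Omega}\delta_E\de\Lambda_\eps$. For any set $Z$,
\begin{equation}\label{eq:moment}
\int\bigl(\chi_Z(x)+\chi_Z(y)\bigr)|x-y|\de|\Lambda_\eps|=M|Z|.
\end{equation}
We say that a bounded set $D$ has \emph{finite energy} (at scale $\eps$) if
$\delta_D$ is $|\Lambda_\eps|$-integrable. Since $K^-$ is finite, this is the
same as $F_\eps(D)<+\infty$. Such sets include the bounded Caccioppoli sets and
are closed under finite unions, intersections and differences. If $D$ has
finite energy and $A$ is any set, the change of energy caused by replacing $A$
with $A\sd D$ is
\[
\Delta_\eps(A;D)=\int(\delta_{A\sd D}-\delta_A)\de\Lambda_\eps
=\int\delta_D(1-2\delta_A)\de\Lambda_\eps .
\]
We write $\Delta=\Delta_1$, and the second argument is always understood to be
bounded and of finite energy. Note that $\Delta(\emptyset;D)=\Per_K(D)$ and
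\begin{equation}\label{eq:scale}
\Delta_\eps(x+\eps A;x+\eps D)=\eps^{d-1}\Delta(A;D).
\end{equation}
We say that \emph{halfspaces are minimisers} if $\Delta(H_\nu;D)\ge0$ for all
$\nu$ and $D$, that is, if each halfspace solves Plateau's problem in every
ball with its own exterior datum.

Distant perturbations barely interact. Let $D_1,\dots,D_n$ be such that $D_j$
lies at distance at least $L_j>0$ from the others. Since
$\delta_{\bigcup_j D_j}=\sum_j\delta_{D_j}-2\sum_{i\ne j}\chi_{D_j\times D_i}$,
we have
\begin{equation}\label{eq:far}
\Delta\Bigl(A;\bigcup_jD_j\Bigr)\le
\sum_j\Bigl[\Delta(A;D_j)+|D_j|\,|K|(\{|h|\ge L_j\})\Bigr].
\end{equation}

The cell problem is
\[
\gamma_R(\nu)=\frac1{\omega_{d-1}R^{d-1}}\inf_{D\subset B(0,R)}\Delta(H_\nu;D).
\]
The packing argument in the next proof is the one that Lieb and Lebowitz
\cite{LL} used for thermodynamic limits.

\begin{prop}[Cell problem]\label{prop:cell}
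Let $K$ be stable. Then $\gamma(\nu)=\lim_{R\to\infty}\gamma_R(\nu)$ exists,
and $\gamma$ is an even Borel function with values in $[-4M,0]$. Moreover, for
every $\nu$ and $\eta\in(0,1/2)$ there are sets $D^R\subset B(0,(1-\eta)R)$
such that, as $R\to\infty$,
\begin{equation}\label{eq:thin}
|D^R|=O(R^{d-1})\qquad\text{and}\qquad
\limsup_{R\to\infty}\frac{\Delta(H_\nu;D^R)}{\omega_{d-1}R^{d-1}}
\le\gamma(\nu)+C\eta,
\end{equation}
where $C$ depends only on $d$ and $M$.
\end{prop}

\begin{proof}
Write $H=H_\nu$. The choice $D=\emptyset$ gives $\gamma_R\le0$. For
$D\subset B(0,R)$, stability yields
\[
\Delta(H;D)\ge-2\int\delta_D\delta_H\de|\Lambda_1|
\ge-2\int\bigl|B(0,R)\cap\{|x\cdot\nu|\le|h|\}\bigr|\de|K|(h)
\ge-4M\omega_{d-1}R^{d-1}.
\]
Put $\gamma=\liminf_R\gamma_R(\nu)$. It suffices to prove \eqref{eq:thin} with
this value, since the existence of the limit then follows by letting
$\eta\to0$.

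As $M$ is finite, $\rho\,|K|(\{|h|\ge\eta\rho\})\to0$ when $\rho\to\infty$.
Hence there is an unbounded set $S$ of radii $\rho$ for which some
$D_\rho\subset B(0,\rho)$ satisfies
\begin{equation}\label{eq:good}
\Delta(H;D_\rho)+|D_\rho|\,|K|(\{|h|\ge\eta\rho\})
\le(\gamma+\eta)\,\omega_{d-1}\rho^{d-1}.
\end{equation}
If $d=1$, we take $D^R=D_\rho$ for one fixed $\rho\in S$ and all large $R$.

Let $d\ge2$. Consider $(d-1)$-dimensional cubes of any size, and in each of
them finitely many disjoint open discs with radii in $(1+\eta)S$. Let $\theta$
be the supremum of the fractions so covered. A disc inscribed in a cube covers
a fixed fraction $\kappa>0$ of it. If this disc is very large, the remainder
can be almost filled with copies of a fixed, nearly optimal cube. Thus
$\theta\ge\kappa+(1-\kappa)\theta$, so $\theta=1$.

We can therefore cover a fraction at least $1-\eta$ of $\partial H$ by a
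periodic array of disjoint discs, with centres $y_j$ and radii
$(1+\eta)\rho_j$, where the $\rho_j$ range in a finite subset of $S$. Let $D^R$
be the union of the sets $y_j+D_{\rho_j}$ over the indices for which
$B(y_j,(1+\eta)\rho_j)\subset B(0,(1-\eta)R)$. The set $D^R$ lies in a slab of
fixed width, so $|D^R|=O(R^{d-1})$. For large $R$, the sum of $\rho_j^{d-1}$
over these indices lies between $(1-C\eta)R^{d-1}$ and $R^{d-1}$. Now
\eqref{eq:far}, with $L_j=\eta\rho_j$, and \eqref{eq:good} give
\eqref{eq:thin}.

Finally, $\nu\mapsto\Delta(H_\nu;D)$ is even, and it is continuous by dominated
convergence. So each $\gamma_R$ is even and upper semicontinuous, and $\gamma$
is even and Borel.
\end{proof}

\section{$\Gamma$-convergence for sign-changing kernels}\label{sec:Gamma}

Our first result identifies the limit explicitly.

\begin{thm}\label{thm:main}
Assume \textbf{C1}--\textbf{C4} and put $\sigma=\sigma_\psi$. For every set $E$
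the following hold.
\begin{enumerate}
\item There are bounded Caccioppoli sets $E_\eps\to E$ in
$L^1_{\rm loc}(\Rd)$ such that
\[
\limsup_{\eps\to0}\frac1\eps J_\eps(E_\eps,\Omega)\le P_\sigma(E,\Omega)
\qquad\text{and}\qquad
\limsup_{\eps\to0}\frac1{2\eps}J^1_\eps(E_\eps,\Omega)\le P_\sigma(E,\Omega).
\]
\item Whenever $E_\eps\to E$ in $L^1_{\rm loc}(\Rd)$,
\begin{equation}\label{eq:liminf}
P_\sigma(E,\Omega)\le\liminf_{\eps\to0}\frac1{2\eps}J^1_\eps(E_\eps,\Omega).
\end{equation}
\end{enumerate}
In particular, $\frac1{2\eps}J^1_\eps(\,\cdot\,,\Omega)$ $\Gamma$-converges to
$P_\sigma(\,\cdot\,,\Omega)$.
\end{thm}

The main theorem of \cite{BP}, and its anisotropic version for sets in
\cite{Pa}, are contained in Example \ref{exs}(a). Example \ref{exs}(b) shows
that the limit \eqref{eq:cK} is also obtained when $\hat K$, instead of $K$, is
radially decreasing. The second result needs no structural hypothesis.

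\begin{thm}\label{thm:general}
Let $K$ be a kernel, $\psi=\psi_K$ and $\sigma=\sigma_K$. Consider $F_\eps$ on
the bounded sets, with the $L^1(\Rd)$ distance.
\begin{enumerate}
\item If $K$ is not stable, the $\Gamma$-limit of $F_\eps$ is identically
$-\infty$.
\item If $K$ is stable, the $\Gamma$-limit exists at every bounded Caccioppoli
set $E$ and equals
\[
P_\tau(E),\qquad\text{where }\tau=\sigma+\gamma .
\]
If moreover $\psi\ge0$ and $\liminf_{|\xi|\to\infty}\psi(\xi)>0$, then the
$\Gamma$-limit is $+\infty$ at all other bounded sets, and
$P_\tau(E)\ge c\Per(E)$ for some $c>0$.
\item The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item halfspaces are minimisers;
\item $K$ is stable and $\tau=\sigma$;
\item inequality \eqref{eq:liminf} holds for all $E$ of finite perimeter in
$\Omega$ and all $E_\eps\to E$ in $L^1_{\rm loc}(\Rd)$.
\end{enumerate}
\end{enumerate}
\end{thm}

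Cell formulas are known for positive interactions \cite{AB,AFL}, and for
lattice spin systems under a coercivity assumption \cite{AG}. The
representation in (ii) needs only stability, which is necessary by (i).

\begin{cor}\label{cor}
\begin{enumerate}
\item Let $\phi$ be any norm on $\Rd$ and let $\hat G=e^{-\phi^2}$. Then
\[
E\mapsto\frac1{\eps^{d+1}}\int_{E\cap\Omega}\int_{\Omega\setminus E}
G\Bigl(\frac{y-x}\eps\Bigr)\de y\de x
\]
$\Gamma$-converges to $\pi^{-1/2}P_\phi(\,\cdot\,,\Omega)$, and sequences with
$\eps\to0$ and bounded energy are precompact in $L^1(\Omega)$. The same holds
for $\hat G=\chi_{\{\phi\le1\}}$, with limit $\pi^{-1}P_\phi(\,\cdot\,,\Omega)$.
\item Halfspaces are minimisers for every kernel whose symbol satisfies
\textbf{C2}--\textbf{C4}, in particular for those of Example \ref{exs}(b).
\end{enumerate}
\end{cor}

\begin{proof}
In (i), $G$ is bounded, and for $\psi=1-\hat G$ we have
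$\Per_\psi(A)=|A|-\int_A\int_AG(y-x)\de y\de x$. By \eqref{eq:J1}, the
functional is $\frac1{2\eps}J^1_\eps(\,\cdot\,,\Omega)$, so
Theorem \ref{thm:main} and Proposition \ref{prop:compact} below apply.
Statement (ii) combines Theorem \ref{thm:main} with
Theorem \ref{thm:general}(iii).
\end{proof}

Statement (i) cannot be reached with positive kernels \cite{EE}, nor with
kernels of the form $\mu+K_0$ as in \textbf{C3}. Indeed, by \eqref{eq:real}
their surface tensions inherit from the real line Hlawka's inequality
\[
\sigma(x+y)+\sigma(y+z)+\sigma(z+x)\le
\sigma(x)+\sigma(y)+\sigma(z)+\sigma(x+y+z).
\]
The maximum norm of $\R^3$ violates it at $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$,
and so does every nearby norm.

\subsection{Band-limited approximations and compactness}

Fix a real Schwartz function $k$ with $\hat k=1$ on the closed unit ball, and
let $k_T=T^dk(T\,\cdot)$. Suppose that $u\in L^2$ is a characteristic function
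and that $v\in L^2$ has spectrum in $\{|\xi|\le T\}$. Then $v=k_T*v$, so
$\nabla v=a+b$ with $a=\nabla k_T*u$ and $b=\nabla k_T*(v-u)$. Young's
inequality gives
\begin{equation}\label{eq:bern}
\|a\|_\infty\le CT,\qquad\|b\|_2\le CT\|u-v\|_2,\qquad
\|b\|_\infty\le CT^{1+d/2}\|u-v\|_2 .
\end{equation}

\begin{prop}[Compactness]\label{prop:compact}
Assume \textbf{C2}, $\psi\ge0$ and $\liminf_{|\xi|\to\infty}\psi(\xi)>0$. For
every $\eps>0$ and every set $E$ of finite measure there is a set $E'$ with
\[
\Per(E')\le CF_\eps(E)\qquad\text{and}\qquad|E\sd E'|\le C\eps F_\eps(E),
\]
where $C$ depends only on $d$ and $\psi$. Consequently, if $\eps_n\to0$ and
$\eps_n^{-1}J^1_{\eps_n}(E_n,\Omega)$ is bounded above, a subsequence of $E_n$
converges in $L^1(\Omega)$ to a set of finite perimeter in $\Omega$.
\end{prop}

\begin{proof}
Choose $R,c>0$ with $\psi\ge c$ on $\{|\xi|>R\}$. Put $T=R/\eps$, $u=\chi_E$
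and $\hat v=\chi_{\{|\xi|\le T\}}\hat u$. Then $v$ is real and smooth, and
$T\|u-v\|_2^2\le(R/c)F_\eps(E)$. We have $|u-v|\ge1/4$ on $Z=\{1/4<v<3/4\}$,
and also on $E\sd\{v>t\}$ for $t\in(1/4,3/4)$. These sets thus have measure at
most $16\|u-v\|_2^2$. By the coarea formula and \eqref{eq:bern},
\[
\int_{1/4}^{3/4}\Per(\{v>t\})\de t=\int_Z|\nabla v|
\le CT|Z|+CT|Z|^{1/2}\|u-v\|_2\le CT\|u-v\|_2^2 ,
\]
so $E'=\{v>t\}$ works for a suitable $t$.

For the last claim, \eqref{eq:J1} and $\psi\ge0$ give
$F_\eps(E\cap\Omega)\le\eps^{-1}J^1_\eps(E,\Omega)+F_\eps(\Omega)$, and
$F_\eps(\Omega)$ stays bounded by Proposition \ref{prop:point}. We apply the
first claim to $E_n\cap\Omega$ and use compactness in $\mathrm{BV}(\Omega)$.
\end{proof}

\subsection{Limits on Caccioppoli sets: the upper limit inequality}

The next statement is known for positive kernels \cite{Po}. For the Euclidean
cut-off $\chi_{\{|\xi|>1\}}$ it was proved by Beretti and Gennaioli \cite{BG}
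through a Tauberian theorem.

\begin{prop}\label{prop:point}
Assume \textbf{C2} and put $\sigma=\sigma_\psi$. If $E$ is a bounded
Caccioppoli set, then
\[
F_\eps(E)\to P_\sigma(E)\qquad\text{and}\qquad
\frac1\eps J_\eps(E,\Omega)\to P_\sigma(E,\overline\Omega).
\]
If $E$ has finite perimeter in $\Omega$, then
$\frac1{2\eps}J^1_\eps(E,\Omega)\to P_\sigma(E,\Omega)$.
\end{prop}

\begin{proof}
By \eqref{eq:in}, \eqref{eq:out}, \eqref{eq:J1} and \eqref{eq:J}, only the
first limit needs a proof.

The quotients $\eps^{-1}(\chi_E(\cdot+\eps h)-\chi_E)$ have $L^1$ norm at most
$|h\cdot\D\chi_E|(\Rd)$, and they converge to $h\cdot\D\chi_E$ as
distributions. Their norms therefore converge to $|h\cdot\D\chi_E|(\Rd)$. By
\eqref{eq:real} and dominated convergence, the claim holds for the symbol of
any kernel. We also get $F_\eps(E)\le P_\sigma(E)$ for positive kernels.

Next we treat $\psi=\chi_{\{g>1\}}$, with $g$ a seminorm. Let
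$w(\xi)=1-e^{-|\xi|^2}$, and define finite, positive, even measures $m_\eps$
and $m_0$ on $\Rd$ by
\[
\int f\de m_\eps=F_\eps^{wf}(E),\qquad
\int f\de m_0=\int_{\partial^*E}\sigma_{wf}(\hat n)\de\Haus
\]
for bounded Borel $f$. For each $h$, the function
\[
w(\xi)\cos(\xi\cdot h)=\bigl(1-e^{-|\xi|^2}\cos(\xi\cdot h)\bigr)
-\bigl(1-\cos(\xi\cdot h)\bigr)
\]
is the symbol of a kernel, namely the mean of two Gaussians centred at $\pm h$
minus the mean of the Dirac masses at $\pm h$. By the previous step,
$\hat m_\eps\to\hat m_0$ pointwise. L\'evy's continuity theorem then gives
$\int f\de m_\eps\to\int f\de m_0$ for every bounded Borel $f$ that is
continuous $m_0$-almost everywhere. This applies to $f=\chi_{\{g>1\}}/w$,
extended by $0$ at the origin. Indeed, its discontinuities lie in $\{g=1\}$,
which meets each line through $0$ in at most two points and is thus
$m_0$-negligible. So the claim holds for $\chi_{\{g>1\}}$.

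Finally, let $b(g)=\sum_jg(e_j)$. Since $g(\xi)\le b(g)|\xi|$, we have
$\chi_{\{g>1\}}\le2(1-e^{-b(g)^2|\xi|^2})$. The right-hand side is the symbol
of a positive kernel, whence
\[
F_\eps^{\chi_{\{g>1\}}}(E)\le\frac2{\sqrt\pi}\,b(g)\Per(E).
\]
In Lemma \ref{lem:layer} we have
$\int_0^\infty b(g_s)\de s=\pi\sum_j\sigma_q(e_j)<+\infty$. Dominated
convergence thus gives the claim for quasiconvex symbols.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Bounded Caccioppoli sets are dense for the $L^1_{\rm loc}$ convergence, so we
may assume that $E$ has finite perimeter in $\Omega$. By
\cite[Proposition 3.21]{AFP}, $\chi_E|_\Omega$ has a compactly supported
extension $u\in\mathrm{BV}(\Rd)$ with $|\D u|(\partial\Omega)=0$. By the coarea
formula, for some $t\in(0,1)$ the set $\tilde E=\{u>t\}$ is a bounded
Caccioppoli set with $\Per(\tilde E,\partial\Omega)=0$. It agrees with $E$ in
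$\Omega$.

Let $S_n$ be finite unions of closed cubes in $\Rd\setminus\overline\Omega$
that converge to $E\sd\tilde E$ in $L^1_{\rm loc}$. Then
$\tilde E\sd S_n\to E$. For fixed $n$, both rescaled energies of
$\tilde E\sd S_n$ tend to $P_\sigma(E,\Omega)$ by
Proposition \ref{prop:point}. A diagonal argument concludes the proof.
\end{proof}

\subsection{Subordination and slicing: the lower limit inequality}

We rely on the following theorem of Rogosinski \cite{Ro}; see also
\cite[Theorem 6.2]{Du}.

\begin{thm}\label{thm:rog}
Let $f=\sum a_kz^k$ be holomorphic in the unit disc, and let $\omega$ be a
holomorphic map of the disc into itself with $\omega(0)=0$. If
$f\circ\omega=\sum b_kz^k$, then
$\sum_{k=1}^N|b_k|^2\le\sum_{k=1}^N|a_k|^2$ for every $N\ge1$.
\end{thm}

It implies that, among the subsets of a circle with given measure, arcs have
the least energy at high frequencies. We write $c_k(\cdot)$ for Fourier
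coefficients with respect to the normalised measure of the circle.

\begin{lemma}\label{lem:arc}
If a subset $A$ of the circle has normalised measure $\theta\in(0,1)$, then for
every $N\ge1$
\[
\sum_{|k|>N}|c_k(\chi_A)|^2\ge
\sum_{|k|>N}\frac{\sin^2(\pi k\theta)}{\pi^2k^2}.
\]
\end{lemma}

\begin{proof}
The real part of $\Phi(z)=\theta+2\sum_{k\ge1}c_k(\chi_A)z^k$ is the Poisson
integral of $\chi_A$. So $\Phi$ maps the disc into the strip
$\{0<\operatorname{Re}\zeta<1\}$. The M\"obius map
$z\mapsto(e^{i\pi\theta}-z)/(1-e^{i\pi\theta}z)$ is real on the unit circle and
sends $0$ to $e^{i\pi\theta}$, so it maps the disc onto the upper halfplane.
Therefore
\[
f(z)=\frac1{i\pi}\log\frac{e^{i\pi\theta}-z}{1-e^{i\pi\theta}z}
=\theta+2\sum_{k\ge1}\frac{\sin(\pi k\theta)}{\pi k}z^k
\]
maps the disc conformally onto the strip, with $f(0)=\Phi(0)$.
Theorem \ref{thm:rog} with $\omega=f^{-1}\circ\Phi$ gives
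\[
\sum_{k=1}^N|c_k(\chi_A)|^2\le\sum_{k=1}^N\frac{\sin^2(\pi k\theta)}{\pi^2k^2}.
\]
The numbers $\sin(\pi k\theta)/(\pi k)$ are the Fourier coefficients of an arc
of measure $\theta$. By Parseval's identity, both sums tend to
$\theta(1-\theta)/2$ as $N\to\infty$. The claim follows by subtraction.
\end{proof}

\begin{rmk}
Letting the length of the circle tend to infinity, one finds that intervals
maximise $\int_{-W}^W|\hat\chi_A|^2$ among the sets $A\subset\R$ of given
finite measure, for every $W>0$. This is Conjecture 1 of Oganesyan \cite{Og};
for the related Donoho--Stark problem see \cite{AS}. We shall only need the
periodic statement.
\end{rmk}

The next step is to show that each jump of a limit set carries its own share of
the energy.

\begin{lemma}\label{lem:1d}
Let $T_n\to\infty$, and let $u_n$ be characteristic functions converging to
$\chi_A$ in $L^1(\R)$, with $|A|<+\infty$. Let $v_n\in L^2(\R)$ be real, with
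spectrum in $[-T_n,T_n]$. Then, for every open $I\subset\R$ and every $\eta>0$,
\[
\liminf_{n\to\infty}T_n\int_\R(\chi_I+\eta)|u_n-v_n|^2\de x
\ge\frac1\pi\Per(A,I).
\]
\end{lemma}

\begin{proof}
We may assume that the lower limit is a finite limit. The measures
$\lambda_n=T_n|u_n-v_n|^2\de x$ then have bounded mass, and along a subsequence
they converge weakly-$*$ to a finite measure $\lambda$. It suffices to prove
$\pi\lambda(I)\ge\Per(A,I)$. Note that $v_n\to\chi_A$ in $L^2$. By
\eqref{eq:bern}, $|v_n'|\le LT_n$ for some constant $L>0$.

Let $S$ be the set of points that are not atoms of $\lambda$ and at which $A$
has density $0$ or $1$. It has full Lebesgue measure. We claim that
\begin{equation}\label{eq:jump}
\lambda([x_0,x_1])\ge\frac1\pi\qquad
\text{if $x_0<x_1$ are points of $S$ with different densities.}
\end{equation}
Granting this, on each component $I'$ of $I$ the density of $A$ changes value
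along $S$ at most $\pi\lambda(I')$ times. Hence $\Per(A,I')\le\pi\lambda(I')$,
and the lemma follows.

To prove \eqref{eq:jump}, we may suppose by symmetry that the density is $0$ at
$x_0$ and $1$ at $x_1$. If $v_n(x)=1/2$, then $|u_n-v_n|\ge1/4$ on the interval
of centre $x$ and radius $1/(4LT_n)$. This interval thus has
$\lambda_n$-measure at least $1/(32L)$. Let $r>0$ be so small that
$\lambda([x_i-2r,x_i+2r])<1/(32L)$ for $i=0,1$. Then, for large $n$, $v_n$
omits the value $1/2$ on both intervals $[x_i-r,x_i+r]$. Since $v_n$ is
continuous and tends to $\chi_A$ in $L^2$, for large $n$ we have
\begin{equation}\label{eq:sides}
v_n<\tfrac12\ \text{ on }[x_0-r,x_0+r],\qquad
v_n>\tfrac12\ \text{ on }[x_1-r,x_1+r].
\end{equation}

Let $J=[x_0-r,x_1+r]$ and let $\ell$ be its length. Fix a smooth function
$\zeta$ with values in $[0,1]$, supported in the interior of $J$ and equal to
$1$ near $[x_0,x_1]$. On $J$ we define
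\[
U_n=u_n\chi_{[x_0,x_1]}+\chi_{(x_1,\infty)},\qquad
V_n=\zeta v_n+(1-\zeta)\chi_{(x_1,\infty)} .
\]
The difference $|U_n-V_n|$ equals $\zeta|v_n|$ to the left of $x_0$, and
$\zeta|1-v_n|$ to the right of $x_1$. By \eqref{eq:sides},
\begin{equation}\label{eq:cut}
|U_n-V_n|\le|u_n-v_n|\qquad\text{on }J.
\end{equation}
Extend $U_n$ and $V_n$ by even reflection at the endpoints of $J$ to
$2\ell$-periodic functions. The index $k$ then corresponds to the frequency
$\pi k/\ell$. Put $N_n=\lceil(1+r)T_n\ell/\pi\rceil$. The constants below do
not depend on $n$.

For $|t|\ge(1+r)T_n$ we have $|t|-T_n\ge r|t|/(1+r)$, so
\[
|\widehat{\zeta v_n}(t)|\le\frac1{2\pi}\|\hat v_n\|_2
\Bigl(\int_{|s|\ge|t|-T_n}|\hat\zeta(s)|^2\de s\Bigr)^{1/2}\le\frac C{t^2}.
\]
The second summand of $V_n$ extends to a fixed smooth periodic function.
Therefore $|c_k(V_n)|\le Ck^{-2}$ for $|k|>N_n$, and
\[
\sum_{|k|>N_n}|c_k(V_n)|^2=O(N_n^{-3}).
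\]
On the other hand, $U_n$ is the characteristic function of a set of normalised
measure $\theta_n\in[r/\ell,1-r/\ell]$. The partial sums of
$\cos(2\pi k\theta_n)$ are thus uniformly bounded. Lemma \ref{lem:arc} and
summation by parts give
\[
\sum_{|k|>N_n}|c_k(U_n)|^2\ge
\sum_{k>N_n}\frac{1-\cos(2\pi k\theta_n)}{\pi^2k^2}
=\frac1{\pi^2N_n}+O(N_n^{-2}).
\]
By \eqref{eq:cut}, Parseval's identity and the triangle inequality,
\[
\lambda_n(J)\ge T_n\ell\sum_{|k|>N_n}|c_k(U_n-V_n)|^2
\ge\frac{T_n\ell}{\pi^2N_n}(1+o(1))=\frac{1+o(1)}{\pi(1+r)}.
\]
As $J$ is compact, $\lambda(J)\ge\limsup_n\lambda_n(J)\ge1/(\pi(1+r))$. Letting
$r\to0$ proves \eqref{eq:jump}.
\end{proof}

\begin{lemma}\label{lem:elem}
Let $\psi$ be an elementary symbol and $\sigma=\sigma_\psi$. Let $\eps_n\to0$,
let $E_n\to E$ in $L^1(\Rd)$ be sets of finite measure, and suppose that
$a=\liminf_nF_{\eps_n}(E_n)$ is finite. Define the linear space
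\[
V=\{p\in\Rd:\ p\cdot\D\chi_E\text{ is a finite measure}\}.
\]
Then $\sigma$ vanishes on $V^\perp$. If $E$ has finite perimeter, then
$a\ge P_\sigma(E)$.
\end{lemma}

\begin{proof}
Let $\psi=1-\cos(\xi\cdot h)$. The quotients
$\eps_n^{-1}(\chi_{E_n}(\cdot+\eps_nh)-\chi_{E_n})$ have $L^1$ norm
$2F_{\eps_n}(E_n)$ and converge to $h\cdot\D\chi_E$ as distributions. Hence
$h\in V$ and $a\ge\frac12|h\cdot\D\chi_E|(\Rd)$, which gives both claims.

Let $\psi=\chi_{\{g>1\}}$, and put
$W=\{p:|p\cdot\xi|\le g(\xi)\text{ for all }\xi\}$, so that
$g(\xi)=\max_{p\in W}|p\cdot\xi|$. Set $u_n=\chi_{E_n}$ and
$\hat v_n=\chi_{\{g\le1/\eps_n\}}\hat u_n$. Then $v_n$ is real and
$F_{\eps_n}(E_n)=\eps_n^{-1}\|u_n-v_n\|_2^2$. We pass to a subsequence along
which $a$ is a limit and $\sum_n|E_n\sd E|<+\infty$.

Fix $p\in W\setminus\{0\}$, and let $e=p/|p|$ and $T_n=1/(\eps_n|p|)$. The
spectrum of $v_n$ lies in the slab $\{|\xi\cdot e|\le T_n\}$. So on almost
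every line parallel to $e$, the restrictions of $u_n$ and $v_n$ satisfy the
hypotheses of Lemma \ref{lem:1d}. For a set $O$ and $y\in e^\perp$, write
$O_y=\{t:y+te\in O\}$. If $O$ is open, Fatou's lemma gives
\[
\liminf_n\frac1{\eps_n}\int_{\Rd}(\chi_O+\eta)|u_n-v_n|^2
\ge\frac{|p|}\pi\int_{e^\perp}\Per(E_y,O_y)\de y
=\frac1\pi|p\cdot\D\chi_E|(O).
\]
The last equality is the slicing formula for directional variations, finite or
not \cite[Theorem 3.103]{AFP}. The choice $O=\Rd$ shows that $W\subset V$, so
$\sigma=g/\pi$ vanishes on $V^\perp$.

Suppose now that $E$ has finite perimeter. Take finitely many $p_j\in W$ and
disjoint open sets $O_j$. Summing the inequalities above and letting
$\eta\to0$, we get
\[
a\ge\frac1\pi\sum_j\int_{\partial^*E\cap O_j}|p_j\cdot\hat n|\de\Haus .
\]
Disjoint compact sets have disjoint open neighbourhoods. By inner regularity,
the inequality thus extends to disjoint Borel sets $O_j$. Hence
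$a\ge\frac1\pi\int_{\partial^*E}\max_j|p_j\cdot\hat n|\de\Haus$. Letting the
$p_j$ exhaust a countable dense subset of $W$ gives $a\ge P_\sigma(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We first show that, for bounded sets $A_n$ and $A$,
\begin{equation}\label{eq:global}
\liminf_nF_{\eps_n}(A_n)\ge P_\sigma(A)\qquad
\text{if $\eps_n\to0$ and $A_n\to A$ in $L^1(\Rd)$.}
\end{equation}
By \eqref{eq:scale}, the kernel $K_0$ in \textbf{C3} contributes a nonnegative
term to the left-hand side. It contributes nothing to $\sigma$, so we may drop
it. By Lemma \ref{lem:layer}, we can then write
$\psi=\int\psi_\alpha\de\rho(\alpha)$ and
$\sigma=\int\sigma_{\psi_\alpha}\de\rho(\alpha)$, where $\rho$ is a positive
measure and each $\psi_\alpha$ is elementary. Tonelli's theorem and Fatou's
lemma give
\[
\liminf_nF_{\eps_n}(A_n)\ge
\int\liminf_nF_{\eps_n}^{\psi_\alpha}(A_n)\de\rho(\alpha).
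\]
Assume that the left-hand side is finite. Then Lemma \ref{lem:elem} applies for
$\rho$-almost every $\alpha$, with a space $V$ that depends only on $A$. Thus
$\sigma=0$ on $V^\perp$, and \textbf{C4} forces $V=\Rd$. So $A$ has finite
perimeter, and integrating the second conclusion of Lemma \ref{lem:elem} proves
\eqref{eq:global}.

Now we apply \eqref{eq:global} to $E_\eps\cap\Omega$ and
$\Omega\setminus E_\eps$, and Proposition \ref{prop:point} to $\Omega$. By
\eqref{eq:J1},
\begin{equation}\label{eq:polar}
\liminf_{\eps\to0}\frac1\eps J^1_\eps(E_\eps,\Omega)\ge
P_\sigma(E\cap\Omega)+P_\sigma(\Omega\setminus E)-P_\sigma(\Omega).
\end{equation}
If $E$ has finite perimeter in $\Omega$, the right-hand side equals
$2P_\sigma(E,\Omega)$ by \eqref{eq:in}. Otherwise it is $+\infty$.
\end{proof}

\subsection{Gluing estimates: the limit for an arbitrary kernel}

In \cite{BP}, as in \cite{ADM}, competitors are glued by means of a convex
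combination and the coarea formula, and the lower bound comes from blowing up a
positive energy measure. For a signed kernel, the total variation of the energy
measure need not stay bounded. We use instead a sharp cut along spheres, chosen
by averaging in the manner of De Giorgi. Its error involves only volumes and
the limit set.

Let $K$ be stable, $\sigma=\sigma_K$ and $\tau=\sigma+\gamma$. Let $E$ be a
bounded Caccioppoli set and $\eta\in(0,1/2)$. In this subsection $C$ depends
only on $d$, $M$ and $\Per(E)$. For $x_i\in\partial^*E$ and $r_i\in(0,1]$, we
write
\begin{gather*}
B_i=B(x_i,r_i),\qquad\tilde B_i=B(x_i,(1-\eta)r_i),\qquad
a_i=\omega_{d-1}r_i^{d-1},\\
\nu_i=\hat n(x_i),\qquad H_i=x_i+H_{\nu_i}.
\end{gather*}
By De Giorgi's blow-up theorem and the Lebesgue point theorem, for
$\Haus$-almost every $x_i\in\partial^*E$ and all small $r_i$ we have
\begin{gather}
|(E\sd H_i)\cap B_i|\le\eta^2r_ia_i,\label{eq:flat}\\
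(1-\eta)^da_i\le\Per(E,\tilde B_i)\le\Per(E,\overline B_i)\le(1+\eta)a_i,
\qquad|P_\tau(E,\overline B_i)-a_i\tau(\nu_i)|\le\eta a_i .\notag
\end{gather}
By the Vitali--Besicovitch theorem, finitely many such balls with disjoint
closures cover $\partial^*E$ up to a set of $\Haus$-measure at most $\eta$. We
fix them, with indices $i\ge1$. Then
\begin{equation}\label{eq:cover}
\sum_ia_i\le C,\qquad
\Per\Bigl(E,\Rd\setminus\bigcup_i\tilde B_i\Bigr)\le C\eta,\qquad
\Bigl|\sum_ia_i\tau(\nu_i)-P_\tau(E)\Bigr|\le C\eta .
\end{equation}

\begin{prop}[Gluing]\label{prop:glue}
Let $Z_\eps$ be sets with $|Z_\eps|\to0$, and put
$Z_i^\eps=B_i\cap(Z_\eps\cup(E\sd H_i))$. There are balls $B_i^\eps$ centred at
$x_i$, with $\tilde B_i\subset B_i^\eps\subset B_i$, that have the following
property. Let $E_\eps$ be bounded sets of finite energy such that
$(E_\eps\sd E)\cap B_i\subset Z_i^\eps$ for all $i$, and put
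\[
D_i^\eps=(E_\eps\sd H_i)\cap B_i^\eps,\qquad
D_0^\eps=(E_\eps\sd E)\setminus\bigcup_iB_i^\eps .
\]
Then
\[
\limsup_{\eps\to0}\Bigl|F_\eps(E_\eps)-F_\eps(D_0^\eps)
-\sum_{i\ge1}\bigl(a_i\sigma(\nu_i)+\Delta_\eps(H_i;D_i^\eps)\bigr)\Bigr|
\le C\eta .
\]
\end{prop}

\begin{proof}
Let $z_i(x,y)=\chi_{Z_i^\eps}(x)+\chi_{Z_i^\eps}(y)$. The mean of
$\delta_{B(x_i,\rho)}(x,y)$ over $\rho\in((1-\eta)r_i,r_i)$ is at most
$|x-y|/(\eta r_i)$. By \eqref{eq:moment} and \eqref{eq:flat}, we can choose
$B_i^\eps$ so that
\begin{equation}\label{eq:sphere}
\int z_i\,\delta_{B_i^\eps}\de|\Lambda_\eps|\le\frac{M|Z_i^\eps|}{\eta r_i}
\le M\eta a_i+o(1).
\end{equation}
Let $E_\eps$ be as in the statement. The sets $D_0^\eps$ and $D_i^\eps$ have
finite energy, so the function
\[
\mathcal E=\delta_{E_\eps}-\delta_{D_0^\eps}
-\sum_{i\ge1}\bigl(\delta_{H_i\sd D_i^\eps}-\delta_{H_i}
+\delta_{H_i}\chi_{B_i^\eps\times B_i^\eps}\bigr)
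\]
is $|\Lambda_\eps|$-integrable. It vanishes when $x$ and $y$ lie in the same
ball $B_i^\eps$, because $H_i\sd D_i^\eps$ agrees with $E_\eps$ there.

Consider any other pair, and put $Y_i=(E_\eps\sd E)\cap B_i^\eps$. We have
$|\delta_A-\delta_{A'}|=\delta_{A\sd A'}$ for all sets $A,A'$, and
$E_\eps\sd D_0^\eps=E\sd\bigcup_iY_i$. Hence, at this pair,
\[
|\mathcal E|\le\delta_E+\sum_{i\ge1}(\delta_{Y_i}+\delta_{D_i^\eps}).
\]
Both $Y_i$ and $D_i^\eps$ are contained in $Z_i^\eps\cap B_i^\eps$, and the two
points are not both in $B_i^\eps$. So $\delta_{Y_i}$ and $\delta_{D_i^\eps}$
are at most $z_i\delta_{B_i^\eps}$. For all pairs, therefore,
\[
|\mathcal E|\le\delta_E\Bigl(1-\sum_i\chi_{\tilde B_i\times\tilde B_i}\Bigr)
+2\sum_iz_i\,\delta_{B_i^\eps}.
\]
By Proposition \ref{prop:point} for the kernel $|K|$, the
$|\Lambda_\eps|$-integral of the first term tends to
$P_{\sigma_{|K|}}(E,\Rd\setminus\bigcup_i\tilde B_i)$. Together with
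\eqref{eq:cover} and \eqref{eq:sphere}, this gives
$\limsup_\eps\int|\mathcal E|\de|\Lambda_\eps|\le C\eta$.

It remains to compare
$\int_{B_i^\eps\times B_i^\eps}\delta_{H_i}\de\Lambda_\eps$ with
$a_i\sigma(\nu_i)$. By Proposition \ref{prop:point},
\[
\int_{B_i\times B_i}\delta_{H_i}\de\Lambda_\eps\to a_i\sigma(\nu_i),\qquad
\lim_{\eps\to0}\int_{(B_i\times B_i)\setminus(\tilde B_i\times\tilde B_i)}
\delta_{H_i}\de|\Lambda_\eps|\le C\eta a_i .
\]
The two quantities thus differ by at most $C\eta a_i+o(1)$, and we conclude by
summing over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Let $D$ be bounded with $\Per_K(D)<0$. Choose $L$ so large that
$\Per_K(D)+|D|\,|K|(\{|h|\ge L\})=-\beta<0$. Let $D_\eps$ be a union of
$\lfloor\eps^{1/2-d}\rfloor$ translates of $\eps D$ at mutual distance at least
$\eps L$. Then $|D_\eps|\to0$, and \eqref{eq:scale} and \eqref{eq:far} give
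\[
F_\eps(D_\eps)\le-\beta\eps^{d-1}\lfloor\eps^{1/2-d}\rfloor\to-\infty .
\]
If $E$ is a bounded Caccioppoli set, then
$|\delta_{E\sd D_\eps}-\delta_{D_\eps}|=\delta_E$, so
\[
F_\eps(E\sd D_\eps)\le F_\eps(D_\eps)+\tfrac12M\Per(E)\to-\infty .
\]
Other bounded sets are reached by density and a diagonal argument.

(ii) For the lower bound, let $E_\eps\to E$. We may assume that these sets have
finite energy. Apply Proposition \ref{prop:glue} with $Z_\eps=E_\eps\sd E$. By
stability, $F_\eps(D_0^\eps)\ge0$. By \eqref{eq:scale} and
Proposition \ref{prop:cell},
\[
\Delta_\eps(H_i;D_i^\eps)\ge a_i\gamma_{r_i/\eps}(\nu_i)\to a_i\gamma(\nu_i).
\]
With \eqref{eq:cover}, we obtain $\liminf F_\eps(E_\eps)\ge P_\tau(E)-C\eta$,
and $\eta$ is arbitrary.

For the upper bound, let $D^R(\nu_i)$ be the sets of
Proposition \ref{prop:cell} for the direction $\nu_i$, and put
\[
Z_\eps=\bigcup_i\bigl(x_i+\eps D^{r_i/\eps}(\nu_i)\bigr).
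\]
Then $Z_\eps\subset\bigcup_i\tilde B_i$ and $|Z_\eps|=O(\eps)$. Take the balls
$B_i^\eps$ given by Proposition \ref{prop:glue}. Let $E_\eps$ agree with
$H_i\sd Z_\eps$ in each $B_i^\eps$ and with $E$ elsewhere. These sets are
admissible in that proposition, with $D_0^\eps=\emptyset$ and
$D_i^\eps=x_i+\eps D^{r_i/\eps}(\nu_i)$. By \eqref{eq:scale}, \eqref{eq:thin},
\eqref{eq:flat} and \eqref{eq:cover},
\[
\limsup_{\eps\to0}F_\eps(E_\eps)\le P_\tau(E)+C\eta,\qquad
\limsup_{\eps\to0}|E_\eps\sd E|\le C\eta^2 .
\]
A diagonal argument as $\eta\to0$ gives a recovery family.

Under the extra hypotheses on $\psi$, Proposition \ref{prop:compact} and the
lower semicontinuity of the perimeter show that
$\liminf F_\eps(A_\eps)\ge c\Per(A)$ whenever $A_\eps\to A$, with $c>0$
depending only on $d$ and $\psi$. This proves the remaining claims of (ii).

(iii) Assume (a). By dominated convergence,
$\Delta(H_\nu;D+t\nu)=\Delta(H_\nu-t\nu;D)$ tends to $\Per_K(D)$ as
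$t\to+\infty$. So $K$ is stable. Clearly $\gamma=0$, and (b) follows.

Assume (b). By (ii), inequality \eqref{eq:global} holds at bounded Caccioppoli
sets. This gives \eqref{eq:polar}, and (c) follows from \eqref{eq:in}.

Finally, suppose that (a) fails, so that $\Delta(H;D)<0$ for some $H=H_\nu$ and
some $D$. After translating $\Omega$, we may assume that a ball $B$ centred at
$0$ has closure in $\Omega$. Choose $L$ with
$\Delta(H;D)+|D|\,|K|(\{|h|\ge L\})=-\beta<0$. For small $\eps$, we can place
in $B$ at least $c\eps^{1-d}$ copies of $\eps D$, translated parallel to
$\partial H$ and at mutual distance at least $\eps L$, with $c>0$ independent
of $\eps$. Their union $D_\eps$ has measure $O(\eps)$. By \eqref{eq:scale} and
\eqref{eq:far}, $\Delta_\eps(H;D_\eps)\le-c\beta$. A pair outside
$\Omega\times\Omega$ contributes to $\Delta_\eps(H;D_\eps)$ only if one of its
points is in $D_\eps$ and the other is in $\Omega^c$. By \eqref{eq:moment},
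\[
\frac1{2\eps}J^1_\eps(H\sd D_\eps,\Omega)\le\frac1{2\eps}J^1_\eps(H,\Omega)
-c\beta+\frac{M|D_\eps|}{\dist(B,\Omega^c)} .
\]
The right-hand side tends to $P_\sigma(H,\Omega)-c\beta$, so (c) fails.
\end{proof}

Positivity of $\hat K$ is the usual condition for energy dissipation in
threshold dynamics \cite{EO,EE}. Our last result shows that it cannot replace
the monotonicity of $\hat K$ in Example \ref{exs}(b).

\begin{prop}\label{prop:example}
For every $d\ge1$ there is a radial Schwartz kernel $K$, with
$0<\hat K(\xi)<\hat K(0)$ for $\xi\ne0$, such that $F_\eps$ $\Gamma$-converges
to $\tau\Per$ for a constant $\tau$ with $0<\tau<c_K$.
\end{prop}

\begin{proof}
Let $b\in C_c^\infty((0,\pi/2))$ be nonzero, with $0\le b\le1$. For $\beta>0$,
put
\[
\hat K(\xi)=e^{-\beta^2|\xi|^2}\bigl(1-\tfrac12b(|\xi|)\bigr).
\]
The symbol $\psi=1-\hat K$ is nonnegative and tends to $1$ at infinity. By
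Theorem \ref{thm:general}(ii) and rotation invariance, the $\Gamma$-limit is
$\tau\Per$ with $0<\tau\le c_K$. By Theorem \ref{thm:general}(iii), it remains
to show that halfspaces are not minimisers when $\beta$ is small.

Let $H=\{x_d>0\}$, $D_R=\{(x',x_d):|x'|<R,\ -2<x_d<-1\}$ and
$A=(-2,-1)\cup(0,\infty)$. For fixed $h$, as $R\to\infty$,
\[
\frac1{\omega_{d-1}R^{d-1}}\int_{\Rd}(\delta_{H\sd D_R}-\delta_H)(x,x+h)\de x
\to\|\chi_A(\cdot+h_d)-\chi_A\|_{L^2(\R)}^2-|h_d| .
\]
For $R\ge1$ the left-hand side has modulus at most $C|h|$, since
$\Per(D_R)\le CR^{d-1}$. The Fourier transform of $\chi_A'$ has modulus
$|2\cos t-1|$. Dominated convergence and Plancherel's theorem therefore give
\[
\lim_{R\to\infty}\frac{\Delta(H;D_R)}{\omega_{d-1}R^{d-1}}
=\frac1{2\pi}\int_\R\psi(te_d)\,\frac{(2\cos t-1)^2-1}{t^2}\de t .
\]
Here $\psi(te_d)=(1-e^{-\beta^2t^2})+\frac12e^{-\beta^2t^2}b(|t|)$. The first
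summand contributes at most $8\beta/\sqrt\pi$. The contribution of the second
tends to a negative number as $\beta\to0$, because $|2\cos t-1|<1$ on
$(0,\pi/2)$. So the limit is negative for small $\beta$.
\end{proof}

\begin{rmk}[Outlook]
Three questions remain open here. First, for a kernel that is stable but
satisfies neither \textbf{C3}--\textbf{C4} nor the hypotheses of
Proposition \ref{prop:compact}, we have not determined the $\Gamma$-limit at
sets of infinite perimeter. Second, the exterior interaction
$J_\eps-\frac12J^1_\eps$ has no sign when $K$ has none. For positive kernels,
Theorem \ref{thm:main} gives the $\Gamma$-convergence of $\eps^{-1}J_\eps$, as
in \cite{BP}. For signed kernels we do not claim the lower limit inequality for
$\eps^{-1}J_\eps$ with unconstrained exterior data. Third, it would be
interesting to have a version of Theorem \ref{thm:main} for partitions with
general surface tensions; Lemma \ref{lem:arc} is specific to two phases.
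\end{rmk}

\end{document}
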